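# The generalized stuffle relations imply the pentagon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markarian proved that the generalized shuffle and stuffle relations between cell-zeta values imply the convergent double shuffle relations. He expected that they do not imply the regularized ones. We show that they imply Drinfeld's pentagon equation, and hence the regularized double shuffle relations. More precisely, we isolate one family of two-term linear relations, each a sum of two generalized stuffle relations. We prove that the space of convergent logarithmic forms modulo this family is the coordinate ring of the pentagon equation.

## 1. Introduction

### 1.1. Setting

We work over $\mathbb Q$. Let $S$ be a finite cyclically ordered set with $|S|\ge3$. Let $M_S$ be the moduli space of $S$-marked projective lines, $M_S^\delta$ Brown's partial compactification, and $\Delta_S\subset M_S(\mathbb R)$ the cell given by the cyclic order. Put $\omega_c(t)=dt/(t-c)$ and $\omega_\infty=0$. For an arc $J=(c,c')$ put $\omega_J=\omega_{c'}-\omega_c$.

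A *gap* is an arc $e$ between consecutive points of $S$. The preceding and following gaps are $e^-$ and $e^+$. A *chord* is a pair $\kappa=\{e,f\}$ of gaps with no common endpoint; it cuts $S$ into two *sides*. A gap is *interior* to a side if both its endpoints lie in that side. A chord *crosses* $\kappa$ if its two gaps are interior to different sides of $\kappa$. The cross-ratio $u_\kappa$ is given by
$$-\log u_\kappa=\int_e\omega_f=\int_f\omega_e .$$

We use the following facts from [Br1].

- $M_S^\delta$ is smooth and affine, and the forgetful maps extend to these spaces.
- Its boundary has normal crossings. The components $D_\kappa$ are indexed by chords, and each is a product of two smaller spaces $M^\delta$.
- The function $u_\kappa$ is regular, with divisor $D_\kappa$. It equals $1$ on $D_{\kappa'}$ if $\kappa'$ crosses $\kappa$. On the remaining $D_{\kappa'}$ it restricts to the corresponding cross-ratio of a factor.
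- The forms $\alpha_\kappa=d\log u_\kappa$ are a basis of the logarithmic one-forms and generate the algebra $E_S$ of logarithmic forms.

Let $\Omega_S$ be the top-degree part of $E_S$, and $A_S\subset\Omega_S$ the subspace of forms regular on $M^\delta_S$. The integrals of elements of $A_S$ over $\Delta_S$ are the *cell-zeta values*. We regard top forms as densities, so they commute and orientation signs disappear.

Let $T_1,T_2$ be glued along a common cyclically ordered subset $Q$. Let $\phi,\psi$ be regular forms on $M^\delta_{T_1},M^\delta_{T_2}$ whose product has top degree. Consider $\sum_C\int_{\Delta_C}\phi\wedge\psi$, summed over the compatible cyclic orders $C$ on $T_1\cup_QT_2$. The relations of [Ma1, Propositions 3 and 4] are:

- *Generalized shuffle* (the product map relations of [BCS]). If $|Q|=3$, the sum equals $\int\phi\cdot\int\psi$.
- *Generalized stuffle.* If $|Q|=4$, the sum is unchanged when the gluing is twisted by an element of the Klein four-group of $Q$.

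A *Stokes relation* says that the integral over $\partial\Delta_S$ of a regular logarithmic form of degree $|S|-4$ is zero.

### 1.2. Previous results

Markarian [Ma1, Theorem 1] proved that the generalized shuffle and stuffle relations imply the convergent shuffle and stuffle relations. He asked whether they imply the regularized double shuffle relations of [IKZ], and wrote that "the answer seems to be no". He announced a positive answer after adding Stokes' theorem. He also conjectured that the formal algebra defined by all three families is generated by multiple zeta values, subject exactly to the regularized double shuffle relations.

Brown [Br1] proved that cell-zeta values, as real numbers, are combinations of multiple zeta values. Markarian [Ma2] obtained such a reduction from formal relations between *series*, and asked for one using relations between integrals. Alm [Al] identified the solutions of the Stokes relations *modulo products* with the Grothendieck–Teichmüller Lie algebra $\mathfrak{grt}_1$ plus two classes.

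The pentagon equation is
$$\Phi(t_{12},t_{23})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{23},t_{34})=\Phi(t_{13}+t_{23},t_{34})\,\Phi(t_{12},t_{23}+t_{24}).\tag{P}$$
Here the $t_{ij}$ generate the infinitesimal braid Lie algebra $\mathfrak t_4$, and products are written in the order opposite to [Dr]. Let $\mathcal O$ be the coordinate ring of the scheme of group-like solutions $\Phi(X_0,X_1)$ without linear terms.

Furusho proved that solutions of (P) over a field of characteristic zero satisfy the regularized double shuffle relations [Fu2]. He also proved that (P) is equivalent to the confluence relations of Hirose and Sato [HS, Fu3]. To my knowledge it remains open whether regularized double shuffle implies (P); see [Ma3]. The recent preprints [OA, Wi, Hi] prove the Deligne–Drinfeld conjecture: $\mathfrak{grt}_1$ is free on one generator in each odd weight $\ge3$.

### 1.3. New results

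Let $\ell_{ef}$ denote the operation of inserting a new point $t$ in the gap $e$ and multiplying by $\omega_f(t)$. Our basic relation is
$$\phi\,\ell_{ef}=\phi\,\ell_{fe},\tag{W}$$
where $\{e,f\}$ is a chord of $S$ and $\phi\in\Omega_S$ has poles on $M_S^\delta$ only along chords crossing $\{e,f\}$. Both sides are regular by Lemma 4 below.

Let $\mathcal P$ be the **vector space** $\bigoplus_SA_S$ modulo order-preserving relabelling and (W). It is graded by the weight $|S|-3$. Write $[\phi]$ for a class. For a word $w=c_1\dots c_k$ in $0,1$ with $c_1=1$ and $c_k=0$, or for the empty word, let $Z(w)$ be the class of $\prod\omega_{c_i}(t_i)$ on $0<t_1<\dots<t_k<1$. Up to sign, these are the formal multiple zeta values.

**Theorem 1.**

(a) *The $Z(w)$ span $\mathcal P$.*

(b) *The generalized shuffle formula defines a commutative algebra structure on $\mathcal P$.*

(c) *Extend $Z$ to a shuffle character with $Z(0)=Z(1)=0$. Then $\Phi=\sum_wZ(w)X_{c_1}\cdots X_{c_k}$ satisfies (P), and the resulting map $\mathcal O\to\mathcal P$ is an isomorphism.*

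(d) *The dihedral relations, the Stokes relations, and the generalized stuffle relations for regular logarithmic $\phi,\psi$ all hold in $\mathcal P$.*

**Theorem 2.** *Every relation (W) is*

(i) *a sum of two generalized stuffle relations with $|T_2|=5$, and also*

(ii) *a single Stokes relation.*

**Corollary 3.**

1. *The generalized stuffle relations with $|T_2|=5$ alone express every cell-zeta value through multiple zeta values, and imply every linear relation that follows from (P). Together with the generalized shuffle relations they imply (P) and the regularized double shuffle relations. Stokes' theorem is not needed.*
2. *Markarian's formal algebra, defined by the Stokes, generalized shuffle and generalized stuffle relations among regular logarithmic forms, is isomorphic to $\mathcal O$. So the generation part of his conjecture holds. The remaining part is equivalent to the assertion that regularized double shuffle implies (P).*
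3. *Granting the Deligne–Drinfeld conjecture [OA, Wi, Hi], $\mathcal P$ is the algebra of motivic multiple zeta values, and $\sum_n\dim\mathcal P_n\,x^n=(1-x^2-x^3)^{-1}$.*

Only Corollary 3(3) depends on those preprints.

**Scope.** The generalized stuffle relations are stated in [Ma1] for all regular forms, and Theorem 2(i) uses non-logarithmic ones. Markarian's own proof also goes beyond regular logarithmic factors. For $\zeta(2)\zeta(2,1)$ it twists the form $f_3^4f_1^4f_1^5\,dV$, in his notation, which is not a product of two such factors. By Theorem 1, the formal algebra of [BCS] surjects onto $\mathcal O$. I do not prove that this surjection is injective.

**Sources of ideas.** Section 3 adapts Brown's fibration method [Br1] and Goncharov's differential formula [Go]. The main difficulty is that every intermediate form must converge. The subtraction of poles in Proposition 9 is as in [BD]. Section 5 is modelled on confluence [HS, Fu3]. Section 7 uses regularized restrictions as in [Br1, Al], and the idea of periods attached to an associator, as in [Te].

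## 2. Formal functions and moves

For $T\supset S$, call the points of $T\setminus S$ *variables*. Let $\Omega_{T/S}$ be the space of fibrewise top forms of $M_T\to M_S$ obtained from $E_T$. Number the variables $t_1,\dots,t_k$ in any way. By Arnold's relations, $\Omega_{T/S}$ is the tensor product of the spaces spanned by the $\omega_{(c,c')}(t_j)$ with $c,c'\in S\cup\{t_1,\dots,t_{j-1}\}$. We call the $j$th factor the *letter* of $t_j$. We will use the partial fraction identity
$$\omega_c(s)\,\omega_s(x)=\omega_c(x)\,\bigl(\omega_c(s)-\omega_x(s)\bigr).\tag{1}$$

A *formal function* is an element of $\mathcal F(S)=\bigoplus_{T\supset S}\Omega_{T/S}$, taken up to renaming variables. It is an unevaluated fibre integral. There are three operations.

- *Product:* multiply the integrands and sum over interleavings of the variables.
- *Pullback* to a larger base: sum over the positions of the variables relative to the new points.
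- *Integration:* for $Q\subset S$ and $\phi\in\Omega_{S/Q}$, form $\int\phi F\in\mathcal F(Q)$ by regarding $S\setminus Q$ as variables.

Fubini's theorem and additivity of the domain are identities in $\mathcal F$. When we give names to variables, all conditions below are imposed on each ordering separately.

A chord of $T$ either *lies over* a chord of $S$, or has a side containing at most one point of $S$. In the second case we call it *horizontal*. A formal function is *admissible* if it has no horizontal poles. Equivalently, its fibre integrals converge absolutely.

If $\tilde\kappa$ lies over $\kappa$, the generic curve over $D_{\tilde\kappa}$ has two components. A letter $\omega_{(c,c')}(t)$ restricts to the component carrying $t$: each of $c,c'$ lying on the other component is replaced by the node. This defines $F|_{\tilde\kappa}$ multiplicatively, and
$$\operatorname{Res}_{\tilde\kappa}(\phi F)=\pm\operatorname{Res}_\kappa(\phi)\;F|_{\tilde\kappa}\qquad(\phi\in\Omega_S).\tag{2}$$
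We say that $F$ *vanishes at* $\kappa$ if all these restrictions are zero.

For a set $\Sigma$ of chords, let $\mathcal F_\Sigma(S)$ consist of the admissible functions vanishing at every $\kappa\in\Sigma$. The definitions give
$$\mathcal F_\Sigma\cdot\mathcal F_{\Sigma'}\subset\mathcal F_{\Sigma\cup\Sigma'}.$$
Let $\pi_S\in\Omega_S$ be the cell form, which has a pole along every chord [BCS]. By (2), $F\in\mathcal F_\Sigma$ exactly when $\pi_SF$ has no pole that is horizontal or lies over $\Sigma$.

A *hyperlogarithm* is a formal function whose letters have poles only in $S$. A *word* $f_1\dots f_k$ in a gap $e$ is the function $\prod\omega_{f_i}(t_i)$, where $t_1<\dots<t_k$ lie in $e$ and the $f_i\ne e$ are gaps. A *monomial* is a product of one word, possibly empty, in each gap. Monomials form a basis of the hyperlogarithms.

**Lemma 4.**

(a) *A monomial is admissible if and only if, for each gap $e$, its word in $e$ neither begins with $e^-$ nor ends with $e^+$.*

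(b) *A monomial vanishes at $\kappa$ if and only if one of its words does. A word in $e\notin\kappa$ vanishes at $\kappa$ if and only if one of its letters is interior to the side not containing $e$. A word in $e=(a,b)\in\kappa$ vanishes at $\kappa$ if and only if a letter interior to the side of $b$ precedes a letter interior to the side of $a$.*

(c) *Let $F_m$ be distinct monomials and $0\neq\phi_m\in\Omega_S$. Then $\sum\phi_mF_m$ has no horizontal pole if and only if all $F_m$ are admissible. It has no pole over $\kappa$ if and only if $F_m$ vanishes at $\kappa$ whenever $\phi_m$ has a pole there.*

*Proof.* Consider a horizontal chord with side $K$, where $|K\cap S|\le1$. As $K$ collapses, the volume element vanishes to order $|K|-2$. A variable in $K$ contributes at most a simple pole, and does so only if its letter has a pole in $K\cap S$. A pole therefore requires $K\cap S=\{s\}$ and a variable next to $s$ whose letter has a pole at $s$. Conversely, the residue at the collision of such a variable with $s$ is obtained by deleting the variable. Distinct monomials give distinct results. This proves (a) and the first part of (c).

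Over $\kappa$, the letter $\omega_f(t)$ restricts to zero exactly when $f$ is interior to the side not containing $t$. The other letters restrict to a basis. So the nonzero restrictions of distinct monomials are independent, and (2) gives the rest of (c).

A chord over $\kappa$ is an independent choice of a cutting place in each of the two words lying in the gaps of $\kappa$. This gives (b). ∎

Let $F\in\Omega_{T/S}$ be admissible, and let $t$ be a variable lying in the gap $e$ of $T\setminus t$. Write $F=\sum_{f\ne e}G_f\,\ell_{ef}$, where $G_f$ does not involve $t$. The *move* of $t$ replaces $F$ by $\sum_fG_f\,\ell_{fe}$.

**Lemma 5.** *We have $G_{e^\pm}=0$, and moves preserve $\mathcal F_\Sigma(S)$.*

*Proof.* Apply Lemma 4 over the base $T\setminus t$, with coefficients $\pi_SG_f$. It gives $G_{e^\pm}=0$. It also shows that $F\in\mathcal F_\Sigma$ exactly when, for each $f$, every pole of $\pi_SG_f$ that is horizontal or lies over $\Sigma$ crosses $\{e,f\}$. This condition is symmetric in $e$ and $f$. ∎

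Let $\sim_\Sigma$ be the linear equivalence on $\mathcal F_\Sigma(S)$ generated by moves. Let $J,J'$ be disjoint closed arcs whose endpoints are points other than $t$. By additivity, the move of $t$ acts by
$$G\int_{t\in J}\omega_{J'}(t)\ \longmapsto\ G\int_{t\in J'}\omega_J(t).\tag{3}$$
Hence moves commute with the three operations. Whenever one of them maps $\mathcal F_\Sigma$ into $\mathcal F_{\Sigma'}$, it carries $\sim_\Sigma$ into $\sim_{\Sigma'}$.

For $|Q|=3$ every chord is horizontal, so there is a surjection $[\,\cdot\,]:\mathcal F_\emptyset(Q)\to\mathcal P$. Moves in $\mathcal F_\emptyset(Q)$ are sums of relations (W), so equivalent functions have the same class.

All these definitions are symmetric under reversal of the cyclic order. Each statement below therefore has a *mirror image*.

## 3. Reduction to iterated integrals

Fix consecutive gaps $g=(a,y)$ and $g^+=(y,b)$ of $S$.

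**Lemma 6.** *A word in $g$ that belongs to $\mathcal F_\Sigma$ is $\sim_\Sigma$ a hyperlogarithm with no variables in $g\cup g^+$. By the mirror image, so is a word in $g^+$.*

*Proof.* Let the variables be $t_1<\dots<t_k$. Move $t_k,t_{k-1},\dots,t_1$ in turn. We claim that just before $t_j$ is moved:

- the variables already moved lie outside $g\cup g^+$;
- the letter of $t_j$ has poles in $S\cup\{t_{j+1},\dots,t_k\}$;
- all other letters have poles in $S$.

This holds for $j=k$. If it holds for $j$, the letter of $t_j$ is a combination of gaps outside $g$. The gap $g^+$ is still undivided and is adjacent to the gap of $t_j$, so it does not occur, by Lemma 5. Thus $t_j$ moves outside $g\cup g^+$. It acquires the letter $\omega_{(t_{j-1},y)}$, where $t_0=a$. For $j>1$, identity (1) with $s=t_{j-1}$ and $x=t_j$ restores the claim. For $j=1$ we have a hyperlogarithm. ∎

Now let $|S|\ge4$ and $e\ne g,g^+$. Place at infinity a point of $S\setminus y$ that is not an endpoint of $e$. Expand words in $e=(c_0,c_{k+1})$ in the letters $\omega_c$. For $w=\omega_{c_1}\dots\omega_{c_k}$, put
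$$dw=\sum_{i=1}^k w^{(i)}\;d_y\log\frac{c_{i+1}-c_i}{c_i-c_{i-1}}.\tag{4}$$
Here $w^{(i)}$ is $w$ with its $i$th letter deleted, and $d\log0=0$. In $\int_a^ydw$, the point $y$ in $dw$ is replaced by a new variable $x\in g$.

**Lemma 7.** *Suppose no chord of $\Sigma$ contains $g$. Let $F\in\mathcal F_\Sigma$ be a word in $e\neq g,g^+$. If $e=g^-$, suppose that $F$ does not end with $g^+$. Then*
$$F\sim_\Sigma F|_{y=a}+\int_a^ydF,$$
*and both terms on the right belong to $\mathcal F_\Sigma$.*

*Proof.* If $g^+$ is interior to a side of a chord in $\Sigma$, then $g$ is interior to the same side. By Lemma 4 and the hypotheses, replacing any letters $g^+$ of $F$ by $g$ keeps it in $\mathcal F_\Sigma$. Substituting $\omega_{g^+}=\omega_{(a,b)}-\omega_g$ therefore expresses $F$ as a combination of elements $v\in\mathcal F_\Sigma$ in which the only letter with a pole at $y$ is $\omega_g$. The terms without this letter add up to $F|_{y=a}$.

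Any other term has the form
$$v=v_0\prod_j\frac1{r_j!}\Bigl(\int_{e_j}\omega_g\Bigr)^{r_j},$$
where $v_0$ is $v$ with the letters $\omega_g$ deleted, and the variables of $v_0$ cut $e$ into the arcs $e_j$. By admissibility, the closed arc $e_j$ is disjoint from the closed arc $g$ when $r_j>0$.

Move all variables carrying $\omega_g$. By (3), each factor $\int_{e_j}\omega_g$ becomes $\lambda_j(y)=\int_a^y\omega_{e_j}$. Split the domain according to which of the variables now in $g$ comes last, and call that variable $x$:
$$\prod_j\frac{\lambda_j(y)^{r_j}}{r_j!}=\sum_{i:\,r_i>0}\int_a^y\omega_{e_i}(x)\prod_j\frac{\lambda_j(x)^{r_j-\delta_{ij}}}{(r_j-\delta_{ij})!}.$$
Each summand comes from a union of orderings, so after multiplication by $v_0$ it lies in $\mathcal F_\Sigma$. Move the variables other than $x$ back. This turns $\lambda_j(x)$ into $\int_{e_j}\omega_{(a,x)}$.

Both $\lambda_j$ and $\omega_{e_j}$ are additive under subdivision of $e_j$. So, by the product rule, the result has the same description in the letters $\omega_c$. For each maximal run of letters $\omega_y$, lying between points $s<s'$, we delete one letter of the run, replace $y$ by $x$, and multiply by $\omega_{s'}(x)-\omega_s(x)$.

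If $s$ or $s'$ is a variable with letter $\omega_c$, apply (1). It gives $\omega_c(x)$ times the difference between deleting an $\omega_y$ and deleting that $\omega_c$. These are the terms of (4) belonging to the adjacent pair $\{y,c\}$. The endpoints of $e$ give the remaining terms of (4). ∎

Call a hyperlogarithm *$y$-free* if none of its letters has a pole at $y$. The point $y$ may still be a limit of integration.

**Lemma 8.** *If no chord of $\Sigma$ contains $g$, every hyperlogarithm in $\mathcal F_\Sigma(S)$ is $\sim_\Sigma$ a $y$-free hyperlogarithm.*

*Proof.* By Lemma 4 it suffices to treat a monomial. Assign each chord of $\Sigma$ to a word of the monomial that vanishes there. This reduces the statement to a single word $F$. Using Lemma 6 and repeating this reduction, we may assume that its gap $e$ is not $g$ or $g^+$. We prove the statement for such words, together with its mirror image, by induction on the length.

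*Case 1: $e\ne g^-$, or $F$ does not end with $g^+$.* Apply Lemma 7. The term $F|_{y=a}$ is $y$-free. Write
$$dF=\sum_{f\ne g,g^+}\omega_f(y)\,F_f,$$
where each $F_f$ is a combination of shorter words in $e$. Let $\Sigma_f$ consist of those $\kappa\in\Sigma$ for which $f$ has an endpoint on the side containing $g$. When $f=g^-$, add the chord $\{g^-,g^+\}$ to $\Sigma_f$. No chord of $\Sigma_f$ contains $g$.

Consider the chords of $S\cup x$, where $x\in g$. The horizontal ones are the collisions $x=y$ and $x=a$. No $\omega_f(x)$ has a pole at the first, and only $\omega_{g^-}(x)$ has a pole at the second. Each $\kappa\in\Sigma$ has a unique lift. The $\omega_f(x)$ that restrict nontrivially to this lift are those for which $f$ has an endpoint on the side containing $g$, and their restrictions are independent.

By (2) it follows, for any formal functions $N_f$ and with $x$ kept named, that
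$$\sum_f\int_a^y\omega_f(x)N_f(x)\in\mathcal F_\Sigma\iff N_f\in\mathcal F_{\Sigma_f}\ \text{ for all }f.$$
In particular $F_f\in\mathcal F_{\Sigma_f}$. By induction $F_f\sim_{\Sigma_f}N_f$ with $N_f$ a $y$-free hyperlogarithm. Hence
$$F\sim_\Sigma F|_{y=a}+\sum_f\int_a^y\omega_f(x)N_f(x),$$
which is a $y$-free hyperlogarithm.

*Case 2: $e=g^-$ and $F$ ends with $g^+$.* Write $F=pcq$, where $q$ is a word in $g,g^+$ and $c$ is a different letter. Use the standard shuffle identity
$$pcq=\sum_{q=q_1q_2}(-1)^{|q_1|}\bigl((p\sqcup\!\sqcup\,\tilde q_1)\,c\bigr)\sqcup\!\sqcup\,q_2,\tag{5}$$
where $\tilde q_1$ is $q_1$ reversed. All factors are admissible, because $e^-\ne g,g^+$.

For $\kappa\in\Sigma$, neither $g$ nor $g^+$ is interior to the side not containing $a$. By Lemma 4(b), the letters responsible for the vanishing of $F$ at $\kappa$ lie in $pc$. So the first factors in (5) belong to $\mathcal F_\Sigma$.

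Each $q_2$ falls under the mirror image of Case 1 with $\Sigma=\emptyset$, in which $y$ is sent to $b$. Here we use $e\ne(g^+)^+$. The first factors fall under Case 1, and we multiply the results.

If no letter $c$ exists, Lemma 4(b) forces $\Sigma=\emptyset$, and $F$ is treated like $q_2$. ∎

**Proposition 9.** *Every element of $\mathcal F_\emptyset(Q)$ is $\sim_\emptyset$ a hyperlogarithm.*

*Proof.* In this proof, "pole" means a pole that is horizontal over $Q$. Let $S\supsetneq Q$. We first show that every $\phi\in\Omega_{S/Q}$ is a sum of forms $\phi'$ with two properties:

- every pole of $\phi'$ is a pole of $\phi$;
- some gap with an endpoint outside $Q$ belongs to no pole of $\phi'$.

This is clear if $\phi$ has no poles. Otherwise choose a pole $\kappa$ whose side $K$ with $|K\cap Q|\le1$ is minimal. Choose $k'\notin K$ and $k\in K$, taking $k\in Q$ if possible. The forgetful maps to $K\cup k'$ and $(S\setminus K)\cup k$ give a retraction $r:M^\delta_S\to D_\kappa$ over $M^\delta_Q$. Put
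$$\phi'=\alpha_\kappa\wedge r^*\operatorname{Res}_\kappa\phi .$$
It has the same residue as $\phi$ along $\kappa$. It has no pole along a chord crossing $\kappa$, since $\alpha_\kappa$ restricts to zero there. For any other chord $\kappa'$, the map $r$ sends $D_{\kappa'}$ onto $D_{\kappa'}\cap D_\kappa$. So $\phi'$ has a pole along $\kappa'$ only if $\phi$ does.

A chord containing a gap interior to $K$ either crosses $\kappa$ or has a side strictly contained in $K$. By minimality it is not a pole of $\phi'$. Finally, $\phi-\phi'$ has fewer poles than $\phi$, and induction gives the decomposition.

Now we prove the proposition for admissible expressions $\sum\int\phi_mF_m$, where $\phi_m\in\Omega_{S/Q}$, the $F_m$ are distinct monomials over $S$, and the points of $S$ are named. The case $F_m=1$ gives the full statement. We use induction on $|S|$; the case $S=Q$ is trivial.

By Lemma 4(c), applied to the forms $\pi_Q\phi_m$, each $F_m$ is admissible and vanishes at the poles of $\phi_m$. After decomposing $\phi_m$, we may assume that some gap with an endpoint $y\notin Q$ belongs to none of these poles. Lemma 8 or its mirror image replaces $F_m$ by a $y$-free hyperlogarithm. Write $\phi_m=\sum_f\phi_f\,\omega_f(y)$ with $\phi_f\in\Omega_{(S\setminus y)/Q}$, and regard $y$ as a variable. The result is an admissible expression of the same kind over $S\setminus y$. ∎

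**Proof of Theorem 1(a).** Take $|Q|=3$. By Proposition 9 and Lemma 6, every admissible function is equivalent to a combination of admissible words in any one prescribed gap. The classes of these words are the $\pm Z(w)$. ∎

## 4. The product

Let $S=(p,a,y,b)$, and let $F$ be an admissible function on the three points $p,y,b$. We claim that
$$F\sim_\emptyset F|_{y=a}\quad\text{in }\mathcal F(S).\tag{6}$$

By the last proof we may assume that $F$ lies in the gap $(c_0,c_{k+1})=(b,p)$ and has letters $\omega_{c_i}-\omega_y$. Here $c_i\in\{b,p\}$, $c_1\neq c_0$ and $c_k\ne c_{k+1}$. With $a$ at infinity, (4) gives
$$dF=\sum_i\bigl(\omega_{c_{i-1}}(y)-\omega_{c_{i+1}}(y)\bigr)F^{(i)}.$$
On a maximal run $c_i=\dots=c_j$, all the deleted words are equal. Their coefficients add up to $\omega_{c_{i-1}}-\omega_{c_{j+1}}$, which is zero because there are only two possible values. So $dF=0$, and Lemma 7 gives (6).

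**Proof of Theorem 1(b).** Let $|Q|=3$ and $F\in\mathcal F_\emptyset(Q)$. For $\phi\in A_T$ and an order-preserving embedding $\iota:Q\to T$, consider $[\phi F_\iota]$, where $F_\iota$ is the pullback of $F$.

If $|T|\geq4$, any two embeddings are connected by sliding one point at a time to a neighbouring free position. By (6), $[\phi F_\iota]$ is independent of $\iota$. If $|T|=3$, this holds by relabelling.

The map $\phi\mapsto[\phi F_\iota]$ also respects (W). Indeed, choose $\iota$ to avoid the inserted point, and use the fact that moves commute with products. Therefore $[GF]$ depends only on $[G]$ and $F$. So the kernel of $\mathcal F_\emptyset(Q)\to\mathcal P$ is an ideal. The product on the quotient is the generalized shuffle formula. ∎

## 5. The pentagon equation

Take $Q=(0,1,\infty)$ and $S=(0,1,z,\infty)$, with $z$ in the role of $y$. Put
$$\eta_0=\omega_1-\omega_0,\qquad\eta_1=-\omega_0 .$$
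In the coordinate $s=1-1/z$, which rotates $Q$, these are $ds/s$ and $ds/(s-1)$.

### 5.1. One-variable calculus

Let $\mathcal B$ be the shuffle algebra over $\mathcal P$ with basis $L_v$, where $v$ runs over words in $0,1$. Put $H(X_0,X_1)=\sum L_vX_v$. Define a derivation $d$ and two characters $\mathrm{ev}_0,\mathrm{ev}_1$ by
$$dH=H(X_0\eta_0+X_1\eta_1),\qquad \mathrm{ev}_0H=1,\qquad\mathrm{ev}_1H=\Phi .$$
The kernel of $d$ is $\mathcal P$. Put $\bar H=H^{-1}\Phi=\sum\bar L_vX_v$. Then
$$d\bar H=-(X_0\eta_0+X_1\eta_1)\bar H,\qquad\mathrm{ev}_0\bar H=\Phi,\qquad\mathrm{ev}_1\bar H=1.$$

An admissible $z$-free hyperlogarithm is a sum of terms $C\cdot(v\otimes v')$. Here $C\in\mathcal F_\emptyset(Q)$ has no variables in $(1,\infty)$, and $v,v'$ are words in $\eta_0,\eta_1$ placed in $(1,z)$ and $(z,\infty)$. Define a ring homomorphism to $\mathcal B$ by
$$m\bigl(C\cdot(v\otimes v')\bigr)=[C]\,L_v\bar L_{v'} .$$
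The formal integrals of $\eta_i\cdot(v\otimes v')$ over $(1,z)$, $(z,\infty)$ and $(1,\infty)$ are
$$\sum_{v'=v_1v_2}viv_1\otimes v_2,\qquad\sum_{v=v_1v_2}v_1\otimes v_2iv',\qquad viv' .$$
After applying $m$, the derivatives of the first two sums telescope. So, whenever the integrals are admissible:

- $m(\int_1^z\eta_iN)$ is the primitive of $m(N)\eta_i$ killed by $\mathrm{ev}_0$;
- $-m(\int_z^\infty\eta_iN)$ is the primitive killed by $\mathrm{ev}_1$;
- $[\int_1^\infty\eta_iN]$ is obtained by applying $\mathrm{ev}_1-\mathrm{ev}_0$ to a primitive.

### 5.2. Words in $0,1,z$

Abbreviate $\omega_c$ to $c$, and consider words in $0,1,z$ placed in the gap $(0,1)$. Put
$$X_0=t_{12},\qquad X_1=t_{23},\qquad X_z=t_{24},\qquad\beta=-t_{14}-t_{24}-t_{34}.$$
The first three elements freely generate the kernel of the map $\mathfrak t_4\to\mathfrak t_3$ that forgets the index $2$. For $G=\sum_ww\,X_w$, formula (4) reads
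$$dG=\bigl([G,t_{14}]-t_{24}G\bigr)\,\omega_0(z)+\bigl([G,t_{34}]+Gt_{24}\bigr)\,\omega_1(z).$$
For example, the adjacent pairs $\{1,z\}$ contribute the derivation $X_z\mapsto[X_1,X_z]$, $X_1\mapsto[X_z,X_1]$, $X_0\mapsto0$, which is $[\,\cdot\,,t_{34}]$. The endpoint $1$ contributes $GX_z$. Equivalently,
$$dG=G\bigl((t_{24}+t_{34})\eta_0+\beta\eta_1\bigr)-\bigl(t_{34}\eta_0+\beta\eta_1\bigr)G.\tag{7}$$

The group-like series
$$\Gamma=\bar H(t_{34},\beta)\,\Phi(t_{12},t_{23})\,\bar H(t_{24}+t_{34},\beta)^{-1}$$
also satisfies (7). It becomes $1$ when the index $2$ is forgotten. Hence $\Gamma=\sum\varphi(w)X_w$ for a shuffle character $\varphi$ with values in $\mathcal B$, and
$$d\varphi(w)=\varphi(dw),\qquad\mathrm{ev}_1\varphi(w)=Z(w|_{z=\infty}).$$

**Lemma 10.**

(i) *If $w$ is admissible and ends with $0$, then $\mathrm{ev}_0\varphi(w)=Z(w|_{z=1})$.*

(ii) *Let $F$ be an admissible combination of words in $(0,1)$. Let $N$ be the $z$-free function produced from it by the proof of Lemma 8 or its mirror image. Then $m(N)=\varphi(F)$.*

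*Proof.* We use induction on the length.

(i) If $w$ contains no $z$, then $dw=0$ and there is nothing to prove. Otherwise, each letter $z$ becomes $-\omega_{(1,\infty)}$ in $w|_{z=1}$. None of these letters is last, so the arcs containing their variables are disjoint from $[1,\infty]$. The moves in the mirror image of the proof of Lemma 7 therefore apply over the base $Q$, and give
$$w|_{z=1}\sim_\emptyset-\int_1^\infty dw .$$
Write $dw=w_0\eta_0+w_1\eta_1$. The right side is admissible, so by Lemma 4 each $w_i$ is admissible and vanishes at the pole of $\eta_i$. Apply Lemma 8 to $w_0$, sending $z$ to $1$, and its mirror image to $w_1$, sending $z$ to $\infty$. By (ii) in smaller length and §5.1,
$$-Z(w|_{z=1})=(\mathrm{ev}_1-\mathrm{ev}_0)\varphi(w)=-\mathrm{ev}_0\varphi(w).$$

(ii) In Case 1 of Lemma 8, $m(N)$ and $\varphi(F)$ have the same derivative by induction. They have the same image under $\mathrm{ev}_0$ by (i). In the mirror image only Case 1 occurs, and we compare their images under $\mathrm{ev}_1$ instead. Case 2 follows from (5), since $m$ and $\varphi$ are multiplicative. ∎

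### 5.3. Proof of (P)

Put $\Gamma_0=\mathrm{ev}_0\Gamma$ and $\Psi=\Phi(X_0,X_1+X_z)$. Both are group-like and have no linear terms. Every word ending with $0$ is a shuffle polynomial in the letter $0$ and admissible words ending with $0$. By Lemma 10(i), $\Gamma_0-\Psi$ therefore contains no word ending with $X_0$.

The same is then true of $\Lambda=\Psi^{-1}\Gamma_0$. Since $\Lambda$ is group-like, (5) shows that it does not involve $X_0$ at all. So we can compute it by setting all $t_{1j}=0$. This gives
$$\Lambda=\Phi(t_{34},-t_{24}-t_{34})=\Phi(t_{34},t_{23}).$$
Here and below we use that $\Phi(X,Y)$ is unchanged when an element commuting with $X$ and $Y$ is added to an argument.

Let $c=\sum_{i<j}t_{ij}$, which is central. Adding $c-t_{12}$ and $c-t_{23}$ respectively, we get
$$\Phi(t_{34},\beta)=\Phi(t_{34},t_{13}+t_{23}),\qquad\Phi(t_{24}+t_{34},\beta)=\Phi(t_{24}+t_{34},t_{12}+t_{13}).$$
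The identity $\Gamma_0=\Psi\Lambda$ now reads
$$\Phi(t_{34},t_{13}+t_{23})\,\Phi(t_{12},t_{23})=\Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{34},t_{23})\,\Phi(t_{24}+t_{34},t_{12}+t_{13}).$$
Setting all $t_{3j}=0$ gives
$$\Phi(X,Y)\,\Phi(Y,X)=1.\tag{8}$$
By (8), the preceding identity is (P). We obtain a homomorphism $\mathcal O\to\mathcal P$, which is surjective by Theorem 1(a). Injectivity is proved in §7.

## 6. Proof of Theorem 2

Let $e=(a,b)$, $f=(c,c')$ and $u=u_{\{e,f\}}$. Let $\phi$ be as in (W).

(i) Take $T_1=S$, $Q=(a,b,c,c')$ and $T_2=(a,t,b,c,c')$. On $M^\delta_{T_2}$ put $u_1=u_{\{(a,t),f\}}$ and $u_2=u_{\{(t,b),f\}}$. Then $u=u_1u_2$, and $d\log u_2=\omega_f(t)$ on the fibres over $M_Q$. The other three functions $u_\kappa$ are
$$1-u,\qquad \frac{1-u_1}{1-u},\qquad\frac{1-u_2}{1-u}.$$
Put
$$\psi_1=-u_1\,d\Bigl(\frac{1-u_2}{1-u}\Bigr),\qquad\psi_2=\frac{du\wedge d\log u_2}{1-u}=\frac{du_1\wedge du_2}{1-u_1u_2}.$$
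Both forms are regular; the second is the integrand of $\zeta(2)$. Moreover $\psi_1\equiv\frac u{1-u}\,d\log u_2$ modulo $du$.

The form $(1-u)\phi$ is regular on $M_S^\delta$. The divisor of $u$ is smooth and reduced, so $u$ and $du$ have no common zero. Since $M^\delta_S$ is affine, there are regular forms $\phi_1,\phi_2$ with
$$(1-u)\phi=u\,\phi_1+\phi_2\wedge du .$$
On $M_S\times_{M_Q}M_{T_2}$ we therefore have
$$\phi\wedge d\log u_2=\phi_1\wedge\psi_1+\phi_2\wedge\psi_2 .$$
For the untwisted gluing the left side is $\phi\,\ell_{ef}$. For the gluing twisted by the half-turn $(a\,c)(b\,c')$ it is $\phi\,\ell_{fe}$. So (W) is the sum of the generalized stuffle relations for $(\phi_1,\psi_1)$ and $(\phi_2,\psi_2)$.

(ii) Insert points $t\in e$ and $t'\in f$. Put $\tilde u=u_{\{(a,t),(t',c')\}}$ and $\Xi=\phi\wedge d\log\tilde u$.

Consider a boundary divisor lying over a chord $\kappa$ of $S$. At its generic point, $\epsilon=u_\kappa$ is a local equation. If $\kappa$ crosses $\{e,f\}$, then $\phi$ is a regular multiple of $d\epsilon/\epsilon$, and $\tilde u-1$ is divisible by $\epsilon$. Otherwise $\phi$ is a regular multiple of $d\epsilon$, and $d\epsilon\wedge d\log\tilde u$ is also a regular multiple of $d\epsilon$. In both cases $\Xi$ is $d\epsilon$ times a regular form. So it is regular and restricts to zero on the divisor.

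The remaining divisors are $t=a$, $t=b$, $t'=c$ and $t'=c'$, and $\Xi$ is regular along them. On the first and last, $\tilde u=1$. With their boundary orientations, the other two contribute $\phi\,\ell_{fe}-\phi\,\ell_{ef}$. ∎

## 7. Injectivity and the Stokes relations

In this section $\Phi$ is the universal solution of (P) over $\mathcal O$. It satisfies (8). To see this, substitute $t_{12},t_{34}\mapsto X$, $\ t_{23},t_{14}\mapsto Y$ and $t_{13},t_{24}\mapsto-X-Y$ in (P). We construct an integral with values in $\mathcal O$.

**Forms on faces.** Let $Y$ be a face of the associahedron $\overline\Delta_S$. It is a product of smaller associahedra. Its algebra $E_Y$ of logarithmic forms is generated by the $\alpha_\kappa$ indexed by the facets of $Y$.

Along a facet $\kappa$, write a logarithmic form locally as $\alpha_\kappa\wedge\rho+\sigma$ with $\rho,\sigma$ regular, and restrict $\sigma$. This is a well-defined algebra homomorphism. It kills $\alpha_\kappa$ and the generators crossing $\kappa$, and keeps the others. We thus get transitive restriction maps $E_Y\to E_{Y'}$ for faces $Y'\subset Y$. On regular forms they are the ordinary restrictions.

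Let $U_Y$ be the completed algebra on generators $\delta_\kappa$ with the relations $\theta\wedge\theta=0$, where $\theta=\sum\delta_\kappa\alpha_\kappa$. It is the quadratic dual of $E_Y$. Restriction induces maps $U_{Y'}\to U_Y$ with $\delta_\kappa\mapsto\delta_\kappa$.

**Transport.** The vertices of $\overline\Delta_S$ are the maximal sets of non-crossing chords. To an edge that replaces $\kappa$ by $\kappa'$, assign $\Phi(\delta_\kappa,\delta_{\kappa'})$. By (8), the reversed edge receives the inverse.

The product around a square face is $1$, since the generators of its two factors commute. For a pentagonal face, $U_Y$ is the completed enveloping algebra of $\mathfrak t_4$ modulo its centre. The $\delta_\kappa$ are
$$t_{12},\quad t_{23},\quad t_{34},\quad t_{12}+t_{13}+t_{23},\quad t_{23}+t_{24}+t_{34},$$
and the product around the face is $1$ by (P). The two-skeleton of a polytope is simply connected. So for vertices $\tau,\tau'$ of $Y$, the product $g_{\tau\tau'}\in U_Y$ along an edge path is independent of the path.

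**Complexes.** Let $B_Y$ be the graded dual of $U_Y$, with coefficients in $\mathcal O$, and let $H\in B_Y\hat\otimes U_Y$ be the canonical element. Give $C(Y)=B_Y\otimes E_Y$ the differential $dH=H\theta$. This is the Koszul complex of $E_Y$. Orlik–Solomon algebras of supersolvable arrangements are Koszul [SY], so $E_Y$ is Koszul. Hence the cohomology of $C(Y)$ is $\mathcal O$, in degree zero.

Take one copy of this complex for each vertex $\tau$ of $Y$, with canonical element $H_\tau$. Identify the copies by $H_\tau=g_{\tau\tau'}H_{\tau'}$. Define the restriction $C(Y)\to C(Y')$ by $H_\tau\mapsto H_\tau$, for any vertex $\tau$ of $Y'$. These maps of complexes are independent of $\tau$, transitive, and compatible with products of faces.

**The integral.** On a vertex, let $\int$ be the identity. If $\dim Y>0$, every top form in $C(Y)$ is exact, and we set
$$\int_Yd\eta=\int_{\partial Y}\eta .$$
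This is well defined. For $\dim Y=1$, a closed $\eta$ is constant. For $\dim Y>1$, it is exact, and $\partial\partial Y=0$. By induction on dimension, the integral is multiplicative on products of faces.

We obtain maps $I:A_S\to\mathcal O$ that are invariant under relabelling and satisfy all Stokes relations. By Theorem 2(ii) they define a linear map $I:\mathcal P\to\mathcal O$.

**Lemma 11.** *For convergent $w$, the element $I(Z(w))$ is the coefficient of $X_w$ in $\Phi$.*

*Proof.* On $0<t_1<\dots<t_n<1$, consider the forgetful map $t_1$ to the four-point space. It sends $\delta_\kappa$ to $X_0$, $X_1$ or $0$, according as $\kappa$ lies over $t_1=0$, lies over $t_1=1$, or is horizontal. The element assigned to an edge is sent to $\Phi$ if the edge runs from $t_1=0$ to $t_1=1$. It is sent to $1$ if $t_1$ is constant on the edge. Hence the image $\sum L_v(t_1)X_v$ of $H_\tau$ is the same for all vertices $\tau$ over $t_1=0$.

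Write $w=vc_1\dots c_n$. The form $L_v(t_1)\prod_{i\ge1}\omega_{c_i}(t_i)$ has the primitive
$$L_{vc_1}(t_1)\prod_{i\ge2}\omega_{c_i}(t_i).$$
Let $n\ge2$. The first factor restricts to zero on facets over $t_1=0$, because $vc_1$ contains the letter $1$. Every other facet, except $t_1=t_2$, lies over a boundary divisor of the space with $t_1$ forgotten. The second factor is regular along that divisor, because $c_n=0$, and so restricts to zero for reasons of degree.

Only the facet $t_1=t_2$ contributes, and it gives an integral of the same kind with $n-1$ variables. Start with $v$ empty and iterate. For $n=1$ we obtain the value of $L_w$ at the vertex $1$, which is the required coefficient. ∎

The coefficients of convergent words span $\mathcal O$. By Lemma 11, $I$ is therefore a left inverse of the surjection $\mathcal O\to\mathcal P$. This completes the proof of Theorem 1(c). Since $I$ is now an isomorphism of algebras, the Stokes relations hold in $\mathcal P$.

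## 8. The rest of Theorem 1(d)

Reflection preserves (W), so it acts on $\mathcal P$. It sends $Z(w)$ to the coefficient of $X_w$ in $\Phi(X_1,X_0)^{-1}$. By (8) and Theorem 1(a), it acts trivially. This gives the dihedral relations.

Now let $Q=(0,y,1,\infty)$. An element $\nu$ of the Klein group acts on $\mathcal F_\emptyset(Q)$ by relabelling, combined with reflection if $\nu$ reverses the order. It preserves products, the equivalence $\sim_\emptyset$, and the actual function of $y$ that an element represents.

Let $v$ be an admissible iterated integral in $\omega_0,\omega_1$ on $(0,y)$. We claim that $\nu v\sim_\emptyset v$. It suffices to treat the two elements $\nu$ that carry $(0,y)$ to $(1,\infty)$, since they generate the group.

For such $\nu$, the function $\nu v$ lies in the gap $(1,\infty)$, and its letters have poles only at $0$, $y$ and $\nu(0)$. Apply Lemma 8, sending $y$ to $0$ and using (4) with the point $0$ placed at infinity. Only Case 1 occurs, and (4) introduces no new letters into the words. Each term $F|_{y=0}$ that arises is thus an admissible combination of powers of the single letter $\omega_{\nu(0)}-\omega_0$. This letter has a pole at an endpoint of the gap, so these terms vanish in positive length.

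Hence $\nu v$ is equivalent to a rational combination of iterated integrals in $\omega_0,\omega_1$ on $(0,y)$. It represents the same function as $v$. By the linear independence of multiple polylogarithms in one variable, it equals $v$. This proves the claim. Its mirror image treats the gap $(y,1)$.

By Proposition 9 and Lemma 8, any $G\in\mathcal F_\emptyset(Q)$ is equivalent to a sum of products $C\,v\,v'$. Here $C$ is admissible on three points, and $v,v'$ are iterated integrals of the two kinds just treated. For $\phi\in A_{T_1}$ with $T_1\supset Q$, Theorem 1(b) and dihedral invariance give
$$[\phi\cdot\nu G]=\sum[\nu C]\,[\phi\,vv']=\sum[C]\,[\phi\,vv']=[\phi\,G].$$
Taking for $G$ the fibrewise restriction of $\psi$ gives the generalized stuffle relation when $\phi$ has top degree. Otherwise $\psi$ has top degree, and we exchange $T_1$ and $T_2$. This changes the twisted sum at most by a reflection. ∎

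## 9. Proof of Corollary 3

We first recall the structure of $\mathcal O$. There is an even rational associator, and $GRT_1$ acts on associators [Dr]. Acting on the rescalings of this associator gives a graded homomorphism
$$\mathcal O\to\mathcal O(GRT_1)\otimes\mathbb Q[\lambda],\qquad\deg\lambda=2 .\tag{9}$$
The solutions of the linearized pentagon equation form $\mathfrak{grt}_1\oplus\mathbb Q\cdot[X_0,X_1]$ [Fu1]. So (9) is bijective on indecomposables. Its target is a polynomial ring, so it is an isomorphism. In particular $\mathcal O$ is a domain. Applying [Fu2] over its fraction field shows that the regularized double shuffle relations hold in $\mathcal O$.

(1) Consider any linear assignment of values to regular top forms that is independent of labels and satisfies the generalized stuffle relations with $|T_2|=5$. By Theorem 2(i), its restriction to logarithmic forms factors through $\mathcal P\cong\mathcal O$. If it also satisfies the generalized shuffle relations and sends $1$ to $1$, this restriction is an algebra homomorphism.

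(2) By Theorem 2(ii), the relations (W) hold in Markarian's algebra. By Theorem 1(b) and (d), its defining relations hold in $\mathcal P$. Both are spanned by the same symbols, so they are isomorphic.

(3) If $\mathfrak{grt}_1$ is free on generators of weights $3,5,7,\dots$, then (9) gives $\mathcal O$ the Hilbert series
$$\frac1{1-x^2}\cdot\frac1{1-x^3-x^5-\cdots}=\frac1{1-x^2-x^3}.$$
The motivic associator satisfies (P), so $\mathcal O$ surjects onto the algebra of motivic multiple zeta values. That algebra has the same Hilbert series by [Br2], so the surjection is an isomorphism. ∎
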